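# Many Helpers Make Light Work: Distributed Compression of a Gaussian Linear Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $K$ separate encoders observes one linear measurement of a $d$-dimensional Gaussian source, and a decoder must reproduce a further linear measurement within mean-square distortion $D$. With two encoders, the required rates are known to within a constant number of bits. With three or more, even their leading term as $D\to0$ has been unknown.

We determine this term for almost every source. The cut-set bound is tight, and the minimum sum rate is asymptotic to $\frac{K}{K-d+1}\cdot\frac12\log\frac1D$, whereas quantizing and binning needs $d\cdot\frac12\log\frac1D$.

Among measurements in general position, we also identify the exceptional sources exactly, through a condition of linear independence over a field of cross-ratios. They include all sources with rational coefficients. Consequently no algebraic formula gives the rate to within a constant once there are three encoders.

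For $d=2$ we find the order of the loss at every exceptional source, and we determine the sum rate to within a constant when the coefficients are badly approximable.

## I. Introduction

Distributed compression began with Slepian and Wolf [1], who found the rates at which separate encoders can describe correlated discrete sources without loss. For Gaussian sources under squared error, the natural counterpart is to quantize and then bin [2]. This strategy is optimal for two encoders whose observations are both to be reproduced [3], [4], for the CEO problem [5], [6], and for tree-structured sources [7].

It can be suboptimal when the decoder wants only a linear function of the observations. Building on Körner and Marton [8], Krithivasan and Pradhan [9] showed that lattice codes can do better. Wagner [10] and Maddah-Ali and Tse [11] then obtained two-encoder bounds that agree to within a constant number of bits; see also [12].

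Much less is known with three or more encoders. The basic case is that of redundant observations: $K$ encoders measure a source with only $d<K$ components. Any $d$ of them can describe the whole source, at a total rate of about $d\cdot\frac12\log\frac1D$. The cut-set bound has the smaller coefficient $K/(K-d+1)$. To our knowledge, neither coefficient had been improved. In particular, it was open whether the constant-gap results extend beyond two encoders.

This paper shows that the cut-set coefficient is correct for almost every source, and gives a necessary and sufficient condition for it to be correct. With many encoders, separate encoding is therefore nearly as efficient as centralized encoding. The condition fails on a dense set, so the leading term is a discontinuous function of the source.

Several of our tools come from other problems.

- Alignment on nearly invariant spaces of monomials is due to Cadambe and Jafar [13]. It was applied to storage repair in [14] and carried to real coefficients in [15].
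- Our independence condition is analogous to the subfield conditions in the repair of Reed–Solomon codes [16], [17]. Con and Tamo [18] used coarsely quantized multiples of the symbols for repair over prime fields.
- Etkin and Ordentlich [19] first used additive combinatorics to exhibit a loss at rational coefficients, for the interference channel.

Section II defines the model. Section III treats sources of rank two, where the code is simplest, and Section IV treats arbitrary rank. Section V lists what remains open. The converse is proved in the Appendix.

## II. Source Model

**Definition 1.** Let $2\le d\le K$. A *source* is a list $a=(a_0,\dots,a_K)$ of vectors in $\mathbb R^d$, any $d$ of which are linearly independent. It generates i.i.d. copies of
$$X_k=\langle a_k,S\rangle,\qquad k=0,\dots,K,\qquad S\sim\mathcal N(0,I_d).$$

**Definition 2.** In a code of length $n$, encoder $k\in\{1,\dots,K\}$ maps $X_k^n$ to one of at most $2^{nR_k}$ messages. The decoder maps the $K$ messages to $\hat X_0^n$. The distortion is $\frac1nE|X_0^n-\hat X_0^n|^2$. A rate vector is *achievable at distortion $D$* if codes exist whose rates and distortion exceed these values by arbitrarily little. The least achievable sum rate is $R(D)$.

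Logarithms are to base 2, and $\|x\|$ is the distance from $x$ to the nearest integer. We write
$$L=\tfrac12\log\tfrac1D,\qquad s=d-1,\qquad r=K-d+1.$$
The *pre-log region* $\mathcal P$ is the set of $\rho\in\mathbb R_{\ge 0}^K$ such that, for every $\varepsilon>0$, the rates $(\rho_k+\varepsilon)L$ are achievable for all small $D$. It is convex, by time-sharing.

Let $T$ be a set of $s$ encoders. Then $\sigma_T^2=\operatorname{Var}(X_0\mid X_T)>0$, and every code of distortion $D$ satisfies
$$\sum_{k\notin T}R_k\ \ge\ \frac1nI(X_0^n;\hat X_0^n\mid X_T^n)\ \ge\ \frac12\log\frac{\sigma_T^2}{D}.\tag{1}$$
Hence $\mathcal P$ lies in the *cut-set region*
$$\mathcal C=\Big\{\rho\ge0:\ \sum_{k\notin T}\rho_k\ge1\text{ whenever }|T|=s\Big\}.$$
Averaging (1) over $T$ gives
$$R(D)\ge\frac KrL-O(1).\tag{2}$$

It is convenient to rescale the observations. Since $a_0,\dots,a_s$ is a basis, we can write
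$$a_{s+j}=\sum_{i=1}^s p_{ji}a_i+b_ja_0,\qquad j=1,\dots,r.$$
All these coefficients are nonzero by Definition 1. Put $V=X_0$, $W_i=p_{1i}X_i$ and $Y_j=(p_{11}/p_{j1})X_{s+j}$. The encoders then observe $W_1,\dots,W_s$ and
$$Y_j=\sum_{i=1}^sg_{ji}W_i+\beta_jV,\qquad j=1,\dots,r,\tag{3}$$
where
$$g_{ji}=\frac{p_{11}p_{ji}}{p_{j1}p_{1i}},\qquad \beta_j=\frac{p_{11}b_j}{p_{j1}}.$$
Note that $g_{j1}=g_{1i}=1$, and that $(W_1,\dots,W_s,V)$ is a nondegenerate Gaussian vector.

## III. Rank-Two Case

For $d=2$ the observations are $W$ and $Y_j=W+\beta_jV$, $j=1,\dots,K-1$. We assume $K\ge3$ in this section.

### A. The Case of Arbitrary Coefficients

Let $h$ be the least value of $\max_j|c_j|$ over nonzero integer vectors $c$ with $\sum_jc_j\beta_j=0$. If there is no such vector, put $h=\infty$.

**Theorem 1.** There are an absolute constant $C$ and a constant $c_K>0$ depending only on $K$ such that
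$$\frac K{K-1}+\frac{c_K}{\log2h}\ \le\ \liminf_{D\to0}\frac{R(D)}L\ \le\ \limsup_{D\to0}\frac{R(D)}L\ \le\ \frac K{K-1}+\frac C{\log2h}.$$

The decoder will recover $V$ from coarse approximations to many of its multiples modulo one. The following lemma counts how many are needed.

**Lemma 1.** Let $\omega\in\mathbb R^m$ and let $Q\ge4$ be an integer. Suppose that $\langle z,\omega\rangle\ne0$ for every nonzero integer vector $z$ with $\max_i|z_i|<Q$. As $D\to0$, there is a list of
$$J=(1+o(1))\frac L{m\log(Q/3)}$$
multipliers $u=O(D^{-1/2})$ with the following property. Given all the numbers $u\omega_iV\bmod1$, each with error at most $1/(8Q)$, one can estimate $V$ with mean-square error at most $D$.

*Proof.* The Fejér kernel
$$\Phi(x)=\sum_{|k|<Q}\Big(1-\frac{|k|}Q\Big)e^{2\pi ikx}=\frac{\sin^2\pi Qx}{Q\sin^2\pi x}$$
is nonnegative, and is at least $4Q/\pi^2$ when $\|x\|\le1/(2Q)$. By hypothesis, the mean of $\prod_i\Phi(t\omega_i)$ over $t\in[0,T]$ tends to 1 as $T\to\infty$. Since $\pi^2/4<3$, there is $T_0$ such that, for $T\ge T_0$,
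$$\frac1T\Big|\Big\{t\in[0,T]:\ \max_i\|t\omega_i\|\le\tfrac1{2Q}\Big\}\Big|\le(3/Q)^m.\tag{4}$$

Put $\gamma=1/(4Q\max_i|\omega_i|)$ and $U=2(T_0+\gamma)/\sqrt D$. Draw $J$ multipliers independently and uniformly from $[0,U]$. Say that $\Delta$ *passes* if $\|u\omega_i\Delta\|\le1/(2Q)$ for all $i$ and all chosen $u$.

By (4), a fixed $\Delta\ge T_0/U$ passes with probability at most $(3/Q)^{mJ}$. The grid of spacing $\gamma/U$ in $[0,2L]$ has $O(UL)$ points, and $\log(UL)=(1+o(1))L$. By the union bound, for $J$ as stated we can fix the multipliers so that no grid point $\Delta\ge T_0/U$ passes.

The estimate $\hat V$ is the least point of $[-L,L]$ that agrees with all the data to within $1/(8Q)$, or $0$ if there is none. If $|V|\le L$, such a point exists, and $\Delta=|\hat V-V|$ satisfies $\|u\omega_i\Delta\|\le1/(4Q)$ for all $u$ and $i$. The largest grid point not exceeding $\Delta$ therefore passes. Hence
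$$\Delta\le(T_0+\gamma)/U=\sqrt D/2.$$
The event $|V|>L$ contributes at most $4E[V^2;|V|>L]=o(D)$ to the mean-square error. ∎

*Proof of Theorem 1.* The lower bound is (2) if $h=\infty$, and is proved in the Appendix otherwise. For the upper bound, take an integer $Q$ with $4\le Q\le h$, and take the multipliers of Lemma 1 for $\omega=(\beta_1,\dots,\beta_{K-1})$. The code has length one.

**Encoding:** For each multiplier $u$, every encoder multiplies its observation by $u$, reduces it modulo one, and rounds it to the nearest multiple of $1/(16Q)$.

**Decoding:** The common component cancels in the differences
$$uY_j-uW\equiv u\beta_jV\pmod1.$$
The decoder therefore knows each $u\beta_jV\bmod1$ to within $1/(16Q)$, and applies Lemma 1.

Each encoder sends $J\log(16Q)$ bits. Thus
$$\limsup_{D\to0}\frac{R(D)}L\le\frac K{K-1}\cdot\frac{\log(16Q)}{\log(Q/3)}.$$
Take $Q=h$ if $4\le h<\infty$, and let $Q\to\infty$ if $h=\infty$. If $h<4$, use the bound $R(D)\le2L+O(1)$, obtained by describing two observations. ∎

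For three encoders observing $W$, $W+V$ and $W+\beta V$, the sum rate is thus asymptotic to $\frac32L$ exactly when $\beta$ is irrational. If $\beta=p/q$ in lowest terms, the coefficient exceeds $\frac32$ by an amount of order $1/\log(|p|+|q|)$.

### B. The Case of Badly Approximable Coefficients

Under a Diophantine condition, one multiplier suffices and the gap to (2) is bounded.

**Theorem 2.** Suppose that, for some $c>0$ and all integers $m\ge1$,
$$\max_j\|m\beta_j/\beta_1\|\ge c\,m^{-1/(r-1)}.\tag{5}$$
Then $R(D)=\frac K{K-1}L+O(1)$ for $0<D\le1$.

*Proof.* The lower bound is (2).

For the upper bound, the first two encoders begin by describing $\lfloor W\rfloor$ and $\lfloor Y_1\rfloor$ with almost lossless block codes, at rate $O(1)$. If either encoder reports a failure, the decoder outputs zero. By the Cauchy–Schwarz inequality, this adds a distortion that vanishes as $n\to\infty$. Otherwise the decoder knows an interval of length 2 that contains $\beta_1V$.

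Now encode as in Theorem 1, with the single multiplier $u=c'Q^{r-1}$. The decoder chooses $\hat V$ consistent with the interval and, to within $1/(8Q)$, with the residues. The error $\Delta=\hat V-V$ satisfies $|\beta_1\Delta|\le2$ and $\|u\beta_j\Delta\|\le1/(4Q)$ for all $j$.

Let $m$ be the integer nearest to $u\beta_1\Delta$. Then $|m|\le4u$ and
$$\|m\beta_j/\beta_1\|\le\frac{1+|\beta_j/\beta_1|}{4Q}\qquad\text{for all }j.$$
If $c'$ is a small enough constant, (5) forces $m=0$. Hence $|\Delta|\le1/(4Qu|\beta_1|)=O(Q^{-r})$. Taking $Q$ of order $D^{-1/(2r)}$ gives distortion $D$ at sum rate $K\log Q+O(1)$. ∎

Condition (5) holds whenever the $\beta_j$ form a basis of a real number field [20, Ch. II]. An example is $\beta_j=2^{(j-1)/r}$.

## IV. General Case

For $d>2$, the unwanted components enter (3) with different coefficients, and a common multiplier no longer cancels them. The role of $\mathbb Q$ passes to the field $F=\mathbb Q(g_{ji}:j\le r,\ i\le s)$.

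**Theorem 3.** For every source, the following are equivalent.

1. The numbers $\beta_1,\dots,\beta_r$ are linearly independent over $F$.
2. $\liminf_{D\to0}R(D)/L=K/(K-d+1)$.
3. $\mathcal P=\mathcal C$.

*Proof.* That 2) implies 1) is proved in the Appendix. That 3) implies 2) follows from (2), because $(1/r,\dots,1/r)\in\mathcal C$. We now assume 1), and first show that $(1/r,\dots,1/r)\in\mathcal P$.

**Code Construction:** Let $\Lambda_m$ be the additive group generated by the monomials of degree at most $m$ in the $g_{ji}$. It is a free abelian group whose rank grows at most polynomially in $m$. Given $\varepsilon>0$, we can therefore choose $m$ so that $\Lambda_m$ has a basis $\tau_1,\dots,\tau_t$ and $\Lambda_{m+1}$ has a basis $\eta_1,\dots,\eta_{t'}$ with $t\le t'\le(1+\varepsilon)t$.

There are integers $z_{jilp}$ such that
$$g_{ji}\tau_l=\sum_pz_{jilp}\,\eta_p.$$
Put $B=1+\max_{j,l}\sum_{i,p}|z_{jilp}|$.

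The $\tau_l$ lie in $F$ and are independent over $\mathbb Q$. By 1), the $rt$ numbers $\tau_l\beta_j$ are independent over $\mathbb Q$. Fix $Q\ge4$ and take the multipliers that Lemma 1 provides for these numbers.

**Encoding:** For each multiplier $u$, the following residues are sent, each rounded to the nearest multiple of $1/(8BQ)$.

1. Encoder $i\le s$ sends $u\eta_pW_i\bmod1$ for $p=1,\dots,t'$.
2. Encoder $s+j$ sends $u\tau_lY_j\bmod1$ for $l=1,\dots,t$.

**Decoding:** By (3),
$$u\tau_l\beta_jV=u\tau_lY_j-\sum_{i,p}z_{jilp}\,u\eta_pW_i.$$
The coefficients on the right are integers, so the decoder can evaluate this expression modulo one, with error at most $1/(16Q)$. It then applies Lemma 1.

Each encoder sends at most
$$Jt'\log(8BQ)\le(1+o(1))\,\frac{1+\varepsilon}r\cdot\frac{\log(8BQ)}{\log(Q/3)}\,L$$
bits. Since $B$ does not depend on $Q$, letting $Q\to\infty$ and then $\varepsilon\to0$ shows that $(1/r,\dots,1/r)\in\mathcal P$. In particular 2) holds. So 1) and 2) are equivalent, and 1) does not depend on the order in which the encoders are listed.

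It remains to reach an arbitrary $\rho\in\mathcal C$. Relabel the encoders so that $\rho_1\ge\dots\ge\rho_K$, and put $\rho_{K+1}=0$. For $d\le k\le K$, the first $k$ encoders form a source described by the first $k-s$ equations in (3). This source also satisfies 1). Hence $\mathcal P$ contains the vector $\pi_k$ that equals $1/(k-s)$ in its first $k$ coordinates and zero elsewhere.

Put $\theta_k=(k-s)(\rho_k-\rho_{k+1})\ge0$. Then
$$\rho\ \ge\ \sum_{k=d}^K\theta_k\pi_k\quad\text{coordinatewise},\qquad \sum_{k=d}^K\theta_k=\sum_{k=d}^K\rho_k\ge1.$$
Time-sharing gives $\rho\in\mathcal P$. ∎

**Corollary 1.** For almost every source, $\mathcal P=\mathcal C$ and $R(D)\sim KL/(K-d+1)$. If $K>d$, then every source with rational coefficients has $\liminf R(D)/L>K/(K-d+1)$.

*Proof.* Failure of 1) means that $\sum_jP_j(g)\beta_j=0$, where the $P_j$ are integer polynomials in the entries $g_{ji}$ with $i,j\ge2$, not all zero. These entries and the $\beta_j$ are rational functions of $a$, and their joint range has nonempty interior. Each of these countably many equations therefore holds only on a null set. For a rational source with $K>d$, the $r\ge2$ numbers $\beta_j$ are rational, hence dependent. ∎

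**Corollary 2.** Let $K>d$. There is no positive semialgebraic function $f(a,D)$ such that $R(D)=\log f(a,D)+o(L)$ as $D\to0$ for every source $a$.

*Proof.* We use standard facts about semialgebraic sets [21]. For fixed $a$, the function $f(a,D)$ is asymptotic to a constant times a rational power of $D$. By Corollary 1, this power is $D^{-K/(2r)}$ for almost every $a$.

The set of $a$ for which $D^{K/(2r)}f(a,D)$ has a finite positive limit is semialgebraic. Since it has full measure, it contains an open set, and hence a rational source. This contradicts Corollary 1. ∎

Corollary 2 excludes every formula obtained by optimizing a rational combination of log-determinants over finitely many real parameters, subject to polynomial constraints. No such formula is within a constant of the sum rate for three encoders.

#### Some Further Remarks

1. *Quantizing and binning.* Suppose encoder $k$ uses a Gaussian test channel with noise variance $q_k$. The error covariance of $S$ is then $\Sigma=(I+\sum_ka_ka_k^{\mathsf T}/q_k)^{-1}$. Choose $\theta$ orthogonal to the $s$ vectors with the smallest $q_k$, with $\langle\theta,a_0\rangle=1$. Then $D\ge a_0^{\mathsf T}\Sigma a_0\ge1/(\theta^{\mathsf T}\Sigma^{-1}\theta)$, so at least $d$ of the $q_k$ are $O(D)$. The sum rate $-\frac12\log\det\Sigma$ is thus at least $dL-O(1)$. For almost every source, this exceeds the optimum by a factor tending to $d$ as $K\to\infty$.

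2. *An encoder for the target.* In the many-help-one formulation, $X_0$ has its own encoder, with pre-log $\rho_0$. Under 1), the region becomes $\rho_0+\sum_{k\notin T}\rho_k\ge1$ for all sets $T$ of $s$ helpers. The converse is as in (1), and achievability is by time-sharing.

3. *Noisy observations.* Theorems 1 and 3 remain true if each observation carries independent Gaussian noise of variance at most $D/L^2$, in which case the observations have a nonsingular covariance. The residues are then perturbed by Gaussian variables of standard deviation $O(1/L)$. These exceed the spare margin $1/(16Q)$ with probability $e^{-\Omega(L^2)}$, which adds $o(D)$ to the distortion. For the converses, fix a realization of the noise whose distortion is at most the average.

## V. Concluding Remarks

For measurements in general position, we have decided exactly when the cut-set bound describes distributed compression of a Gaussian linear function at high resolution. It does so for almost every source, but fails on a dense set. The constant-gap formulas for two encoders therefore have no algebraic extension to three.

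We have not found the exact pre-log at the exceptional sources; for rank two, Theorem 1 gives only the order of the excess. Also open are the rate region at finite distortion, the second-order term for $d>2$, and the case of measurements that are not in general position.

## Appendix: Proof of the Converse in Theorems 1 and 3

Suppose that
$$\sum_{j=1}^rc_j\beta_j=0,\qquad c_{j_0}\ne0,\tag{6}$$
where each $c_j$ is an integer polynomial in the $g_{ji}$. Any dependence over $F$ can be put in this form. We show that the excess
$$e=\liminf_{D\to0}\frac{R(D)}L-\frac Kr$$
is positive. We also show that $e\ge c_K/\log2h$ if the $c_j$ are integers of absolute value at most $h$.

The idea is that the cells of a nearly optimal code are essentially translates of one approximate subgroup. That subgroup is nearly invariant under the $g_{ji}$, so (6) makes one message redundant. We use the following form of the Balog–Szemerédi–Gowers theorem.

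**Lemma 2** ([22, Theorem 5.4]). There is an absolute constant $C$ with the following property. Let $t\ge2$, and let $A,A'\subset\mathbb R^n$ be bounded measurable sets of volume at most $t\lambda$ with $\int(1_A*1_{A'})^2\ge\lambda^3/t$. Then there are a bounded open set $H=-H$ and a point $x$ such that

- $\operatorname{vol}H\le t^C\lambda$;
- $H+H$ is covered by $t^C$ translates of $H$;
- $\operatorname{vol}(A\cap(x+H))\ge t^{-C}\lambda$.

The cited statement is for open sets. The measurable case follows by approximating $A$ and $A'$ in measure.

### A. Notation

Fix $\varepsilon>e$. For a sequence of $D\to0$, there are codes with distortion at most $2D$ and sum rate at most $(K/r+e+o(1))L$. By averaging (1), any $K-1$ of the rates sum to at least $(K-1)L/r-O(1)$. Each rate is therefore at most $(1/r+\varepsilon)L$ once $D$ is small.

Let $n$ be the length of such a code, and put
$$\lambda=2^{-nL/r},\qquad\kappa=2^{\varepsilon nL}.$$
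Finitely many factors of the form $C_0^n$ occur below, with $C_0$ depending only on the source and on (6). We take $D$ so small that all of them lie between $1/\kappa$ and $\kappa$. We write $y\lesssim y'$ if $y\le\kappa^Cy'$ with $C$ depending only on $K$. From now on, all observations are vectors in $\mathbb R^n$.

Let $\mathcal B$ be a ball about the origin of radius $C_0\sqrt n$, with $C_0$ large. With probability at least $1/2$, all of the $W_i$, $Y_j$ and $V$ lie in $\mathcal B$, and $|V-\hat V|\le4\sqrt{nD}$. The density of $(W_1,\dots,W_s,V)$ is $\lesssim1$. Hence the set $G_0$ of values $(w,v)$ for which this event holds has volume $\gtrsim1$. Also $\operatorname{vol}\mathcal B\lesssim1$, and a ball of radius $4\sqrt{nD}$ has volume $\lesssim\lambda^r$.

Each encoder partitions $\mathcal B$ according to its message. Subdivide the parts into *cells* of volume at most $\lambda$. Each encoder then has $\lesssim1/\lambda$ cells, and the $K$ cells determine $\hat V$.

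Choose cells $A_1,\dots,A_s$ of the first $s$ encoders so that
$$G=G_0\cap(A_1\times\dots\times A_s\times\mathcal B)$$
has volume $\gtrsim\lambda^s$.

### B. The Remaining Cells Are Determined by $v$

There are $\lesssim\lambda^{-r}$ tuples $\mu=(\mu_1,\dots,\mu_r)$ of cells of the other encoders. On $G$, each tuple confines $v$ to a ball $\mathcal B_\mu$ of volume $\lesssim\lambda^r$. The number $N(v)$ of these balls that contain $v$ therefore satisfies $\int N\lesssim1$.

Discard those $v$ with $N(v)>\kappa^C$. By Markov's inequality, a suitable $C$ leaves at least half of $G$. For each remaining $v$, let $\mu(v)$ be the tuple produced by the largest volume of $w$ with $(w,v)\in G$, and keep only those $w$. We obtain $G_1\subset G$ with $\operatorname{vol}G_1\gtrsim\lambda^s$, on which
$$v\in\mathcal B_{\mu(v)},\qquad\sum_ig_{ji}w_i+\beta_jv\in\mu_j(v)\quad(j=1,\dots,r).\tag{7}$$

### C. An Approximate Subgroup

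Let $A$ be the set of $w_1\in A_1$ whose section of $G_1$ has volume at least $\operatorname{vol}G_1/(2\lambda)$. At least half of $G_1$ lies over $A$.

Partition the remaining values of $v$ into $\lesssim1/\lambda$ pieces of volume at most $\lambda$, on each of which $\mu_1(v)$ is constant. By averaging, there are a piece $M$ and values $w_2,\dots,w_s$ such that
$$\operatorname{vol}\{(w_1,v)\in A\times M:\ (w,v)\in G_1\}\gtrsim\lambda^2.$$
By (7), on this set $w_1+\beta_1v$ lies in a fixed translate of a single cell. The Cauchy–Schwarz inequality gives $\int(1_A*1_{\beta_1M})^2\gtrsim\lambda^3$.

Take $H$ and $x$ from Lemma 2. By the definition of $A$, the part $G_2$ of $G_1$ with $w_1\in A\cap(x+H)$ has volume $\gtrsim\lambda^s$.

Write $\xi=(w_2,\dots,w_s,v)$ and $P(\xi)=\{w_1:(w_1,\xi)\in G_2\}$, so that $P(\xi)\subset x+H$. By averaging, there is a set $E$ of volume $\gtrsim\lambda^{s-1}$ such that $\operatorname{vol}P(\xi)\gtrsim\lambda$ for all $\xi\in E$. Put
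$$y_j(\xi)=\sum_{i\ge2}g_{ji}w_i+\beta_jv.$$
Since $g_{j1}=1$, (7) gives
$$y_j(\xi)+P(\xi)\subset\mu_j(v)\qquad(\xi\in E).\tag{8}$$

Call a set *small* if it is covered by $\lesssim1$ translates of $H$. The sum or difference of two small sets is small.

**Claim 1.** For each $j$ and each cell $\mu_j^*$, the set $Z=\{y_j(\xi):\xi\in E,\ \mu_j(v)=\mu_j^*\}$ is small.

*Proof.* Take a maximal family of points $z\in Z$ whose translates $z+x+H$ are disjoint. By (8), each of these translates meets $\mu_j^*$ in volume $\gtrsim\lambda$. The family therefore has $\lesssim1$ members. By maximality, the sets $z+H-H$ cover $Z$. ∎

### D. Invariance Under the Coefficients

For real $c$, let $\nu(c)$ be the least number of translates of $H$ that cover $cH$. Then
$$\nu(\pm1)=1,\qquad\nu(cc')\le\nu(c)\nu(c'),\qquad\nu(c+c')\lesssim\nu(c)\nu(c').\tag{9}$$

**Claim 2.** $\nu(g_{ji})\lesssim1$ for all $j$ and $i$.

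*Proof.* We may assume $i\ge2$. Fix all coordinates of $\xi$ except $w_i$, so that the set $A'$ of $w_i$ with $\xi\in E$ has volume $\gtrsim\lambda$. Since $v$ is fixed, Claim 1 shows that $g_{ji}A'$ is small for every $j$.

Taking $j=1$ shows that $A'$ is small. So it has a subset $A''$ of volume $\gtrsim\lambda$ inside one translate of $H$. Take a maximal family of disjoint sets $y+A''$ with $y\in H$. These sets lie in one translate of $H+H$, so there are $\lesssim1$ of them. By maximality, the sets $y+A''-A''$ cover $H$.

Hence $g_{ji}H$ is covered by $\lesssim1$ translates of the small set $g_{ji}A''-g_{ji}A''$. ∎

By (9) and Claim 2, there is $\ell\ge1$ such that $\nu(c_j)\le\kappa^\ell$ for all $j$. It depends only on $K$ and on the polynomials defining the $c_j$. If the $c_j$ are integers of absolute value at most $h$, binary expansion, as in [23], gives $\ell=O_K(\log2h)$.

### E. One Message Is Redundant

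Fix $w_2,\dots,w_s$ so that the set of $v$ with $\xi\in E$ has volume $\gtrsim1$. Then fix the values of $\mu_j(v)$ for all $j\ne j_0$, so that a set $M'$ of volume $\gtrsim\lambda^{r-1}$ remains.

By Claim 1, $\beta_jM'$ is small for every $j\ne j_0$. By (6),
$$c_{j_0}\beta_{j_0}M'\subset-\sum_{j\ne j_0}c_j\beta_jM'.$$
Hence $c_{j_0}(\beta_{j_0}M'+H)$ is covered by $\kappa^{C\ell}$ translates of $H$, and
$$\operatorname{vol}(\beta_{j_0}M'+H)\le|c_{j_0}|^{-n}\kappa^{C\ell}\operatorname{vol}H\lesssim\kappa^{C\ell}\lambda.\tag{10}$$

On the other hand, each full tuple $\mu$ confines $v$ to a ball of volume $\lesssim\lambda^r$. So $\mu_{j_0}(v)$ takes $\gtrsim1/\lambda$ values on $M'$. Pick one $v\in M'$ for each value. By (8), the corresponding sets $y_{j_0}(\xi)+P(\xi)$ lie in distinct cells, and so are disjoint. Each has volume $\gtrsim\lambda$, and all lie in one translate of $\beta_{j_0}M'+H$. Therefore
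$$\operatorname{vol}(\beta_{j_0}M'+H)\gtrsim1.\tag{11}$$

Together, (10) and (11) give $1\le\kappa^{C'\ell}\lambda$, with $C'$ depending only on $K$. That is, $\varepsilon\ge1/(C'\ell r)$. Since $\varepsilon>e$ was arbitrary, $e\ge1/(C'\ell r)$, which proves both assertions. ∎
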